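\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{remark}
\newtheorem{st}{Step}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ml}{M^{loc}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{One equation for the Kr\"amer model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The singularities of an integral model of a Shimura variety of PEL type with
parahoric level can be studied on its local model, a projective scheme over a
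discrete valuation ring $R$ which is defined by linear algebra \cite{RZ}. For a
unitary group at a ramified prime this ``naive'' local model need not be flat,
and Pappas \cite{Pa} replaced it by a closed subscheme $\Ml$. For a self-dual
lattice and signature $(n-1,1)$ he proved that $\Ml$ is flat, and smooth away
from one point $y$ of the special fiber. Following a suggestion of Pappas and
Rapoport, Kr\"amer \cite{Kr} added a line to the moduli problem and obtained a
morphism $\tau\colon\M\to\Ml$. The purpose of this note is to give a short proof
of her main result.

\begin{theo}[Kr\"amer]
Let the signature be $(n-1,1)$, with $n\geq 3$.
\begin{enumerate}
\item The scheme $\M$ is regular of dimension $n$ and flat over $R$. Its special
fiber is a reduced divisor with normal crossings.
\item The morphism $\tau$ is proper, and it is an isomorphism over
$\Ml\setminus\{y\}$. The fiber $\tau^{-1}(y)$ is a projective space of dimension
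$n-1$.
\item The generic fiber of $\M$ is smooth and geometrically irreducible of
dimension $n-1$.
\item The special fiber has two irreducible components, both smooth of dimension
$n-1$, and $\tau^{-1}(y)$ is one of them. Their intersection is smooth and
irreducible of dimension $n-2$.
\end{enumerate}
\end{theo}

The proof in \cite{Kr} treats $\M$ in pieces. Away from $\tau^{-1}(y)$ it relies
on the theorem of Pappas, together with Zariski's main theorem and a flatness
criterion. Near $\tau^{-1}(y)$ it finds a chart by eliminating variables from a
system of matrix equations. The components of the special fiber are found by a
third argument. Later work has gone on to more general situations. Zachos
\cite{Za} computes the chart in every signature, and he uses the Schubert
stratification to show that its translates cover the model. Bijakowski and
Hernandez \cite{BH} study the special fiber in every signature by deformation
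theory. He, Luo and Shi \cite{HLS} treat other maximal parahoric levels, starting
from Luo's equations for the local model. Another route is to blow up $y$, as in
\cite{Pa}, and to identify the result with $\M$, see \cite[Appendix A]{Sh}.

We describe all of $\M$ at once. Proposition \ref{equation} shows that $\M$ is
the hypersurface
\[
u\,(x_1^2+\dots+x_n^2)=2\pi v
\]
in a $\PP^1$-bundle over $\PP^{n-1}_R$, where $[u:v]$ is the fiber coordinate and
$\pi$ is a uniformizer of $R$. The fibers of $\M$, the regularity and the
flatness are all read off from this equation. No elimination of variables and no
group action is needed, and neither is any earlier result on local models. In
particular, the smoothness of $\Ml\setminus\{y\}$, which is an input in
\cite{Kr}, comes out as a corollary.

The construction grows out of Step 2 in the proof of \cite[Theorem 4.5]{Kr}.
There one component of the special fiber is recognized as the bundle of lines in
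a symplectic plane $W/W^\perp$ over a quadric; see \cite[\S2]{Za} for other
signatures. The sheaf $W^\perp$ also occurs over the whole model in \cite{BH},
under the name $\omega_2$. What we add is to form $W/W^\perp$ over all of
$\PP^{n-1}_R$, and to postpone the condition that the added line lies in the
Lagrangian subspace. That condition then becomes the equation above.

Sections \ref{naive} and \ref{local} contain the definitions, and the theorem is
proved in section \ref{resolution}. In section \ref{consequences} we deduce that
$\M$ is a blow-up of $\PP^{n-1}_R$.

\section{The lattice and the naive local model}
\label{naive}

The setting is that of \cite{Kr}. We start from a complete discrete valuation
ring $R_0$ whose residue field $k$ is perfect of characteristic $\neq 2$. Choose a
uniformizer $\pi_0$, put $R=R_0[\pi]$ with $\pi^2=\pi_0$, and let $K$ be the
fraction field of $R$. The subscripts $\eta$ and $s$ mark generic and special
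fibers.

Fix $n\geq 3$. We regard $\Lambda=Re_1\oplus\dots\oplus Re_n$ as an $R_0$-module
and write $\Pi$ for multiplication by $\pi$ on it. It carries the perfect
alternating $R_0$-bilinear form with
\[
\la e_i,e_j\ra=\la\Pi e_i,\Pi e_j\ra=0,\qquad \la e_i,\Pi e_j\ra=\delta_{ij}.
\]
For an $R$-scheme $S$ put $\Lambda_S=\Lambda\otimes_{R_0}\OO_S$. On this module
$\pi$ denotes the scalar in $\OO_S$, so that $(\Pi+\pi)(\Pi-\pi)=0$. A
\emph{subbundle} is a submodule which is locally a direct summand, and a
\emph{line} is a subbundle of rank one. A \emph{Lagrangian} is a totally
isotropic subbundle $F\subset\Lambda_S$ of rank $n$; it satisfies $F^\perp=F$.

\begin{df}
The naive local model $M$ of signature $(n-1,1)$ is the projective $R$-scheme
whose $S$-valued points are the $\Pi$-stable Lagrangians $F\subset\Lambda_S$ on
which $\Pi$ has characteristic polynomial $(T+\pi)^{n-1}(T-\pi)$.
\end{df}

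We identify $\Lambda_S$ with $\OO_S^n\oplus\OO_S^n$ by writing
\[
(a,b)=\sum_i a_ie_i+\sum_i b_i(\Pi-\pi)e_i .
\]
With the notation $a\cdot b=\sum a_ib_i$ we then have
\begin{align}
\la(a,b),(a',b')\ra&=a\cdot b'-b\cdot a', \label{form}\\
(\Pi+\pi)(a,b)&=(2\pi a,\,a), \label{plus}\\
(\Pi-\pi)(a,b)&=(0,\,a-2\pi b). \label{minus}
\end{align}
If $\pi=0$ on $S$, then $\ker\Pi=\Pi\Lambda_S=0\oplus\OO_S^n$.

\section{The local model and its special point}
\label{local}

\begin{df}[Pappas]
The local model $\Ml$ is the closed subscheme of $M$ on which
\[
\textstyle\bigwedge^{n}(\Pi-\pi\,|\,F)=0\qquad\text{and}\qquad
\bigwedge^{2}(\Pi+\pi\,|\,F)=0 .
\]
We write $y\in\Ml(k)$ for the point $F=\Pi\Lambda_k=0\oplus k^n$.
\end{df}

\begin{lem}
\label{rankone}
If $F$ is an $S$-valued point of $\Ml\setminus\{y\}$, then $(\Pi+\pi)F$ is a line
in $F$.
\end{lem}

\begin{proof}
Let $\theta$ be the endomorphism $\Pi+\pi$ of $F$. Its characteristic polynomial
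is $T^{n-1}(T-2\pi)$, so its trace is $2\pi$. Suppose that $\theta$ vanishes at a
point $z\in S$. Then $\pi=0$ in $\kappa(z)$, and $F\otimes\kappa(z)$ lies in
$\ker\Pi=0\oplus\kappa(z)^n$. The two spaces have the same dimension, so $z$ maps
to $y$, which is excluded.

Locally on $S$, the matrix of $\theta$ therefore has a column containing a unit.
All $2\times2$ minors vanish, so every column is a multiple of this one.
\end{proof}

\section{An equation for the resolution}
\label{resolution}

\begin{df}[Kr\"amer]
\label{kraemer}
The $S$-valued points of $\M$ are the pairs $(F_0,F)$ of a line
$F_0\subset\Lambda_S$ and a Lagrangian $F\subset\Lambda_S$ such that
\[
\text{(a)}\ \ (\Pi-\pi)F_0=0,\qquad
\text{(b)}\ \ (\Pi+\pi)F\subset F_0,\qquad
\text{(c)}\ \ F_0\subset F .
\]
\end{df}

These are closed conditions on a product of Grassmannians, so $\M$ is a
projective $R$-scheme. For a point $(F_0,F)$, the module $F$ is $\Pi$-stable, and
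$\Pi$ acts as $\pi$ on $F_0$ and as $-\pi$ on $F/F_0$. This gives the required
characteristic polynomial, and it gives $\det(\Pi-\pi\,|\,F)=0$. Moreover
$\bigwedge^2(\Pi+\pi\,|\,F)=0$, because $\Pi+\pi$ factors through the line $F_0$.
Thus $(F_0,F)\mapsto F$ is a morphism $\tau\colon\M\to\Ml$. It is proper, being a
morphism between projective $R$-schemes.

\begin{pro}
\label{iso}
The morphism $\tau$ is an isomorphism over $\Ml\setminus\{y\}$.
\end{pro}

\begin{proof}
Let $F$ be an $S$-valued point of $\Ml\setminus\{y\}$. By lemma \ref{rankone},
$(\Pi+\pi)F$ is a line in $F$, and it is killed by $\Pi-\pi$. So it is an
admissible choice for $F_0$. By (b) any admissible $F_0$ contains this line, and
hence equals it.
\end{proof}

Let $P$ be the scheme whose $S$-valued points are the pairs $(L,N)$ of lines
\[
L\subset\OO_S^n,\qquad N\subset L\oplus L^\vee .
\]
The map $(L,N)\mapsto L$ makes $P$ a $\PP^1$-bundle over $\PP^{n-1}_R$. Locally
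on $S$, choose a generator $x$ of $L$, with dual generator $x^*$ of $L^\vee$, and
a generator $(ux,vx^*)$ of $N$. Then $u$ and $v$ generate the unit ideal. Put
\[
q=x\cdot x=x_1^2+\dots+x_n^2 .
\]
If the two generators are multiplied by units $c$ and $d$, then $(u,v,q)$ becomes
$(dc^{-1}u,\,dcv,\,c^2q)$. So each of $u$, $q$ and $uq-2\pi v$ defines a closed
subscheme of $P$.

\begin{pro}
\label{equation}
The scheme $\M$ is isomorphic to the closed subscheme of $P$ given by
\begin{equation}
\label{eq}
uq=2\pi v .
\end{equation}
Under this isomorphism, $F=0\oplus\OO_S^n$ if and only if $u=0$ on $S$.
\end{pro}

\begin{proof}
We impose the conditions of definition \ref{kraemer} one after the other.

(a) By \eqref{minus}, the map $x\mapsto(2\pi x,x)$ identifies $\OO_S^n$ with the
subbundle $\ker(\Pi-\pi)$. So the lines satisfying (a) are the
\[
F_0=\{(2\pi x,x)\mid x\in L\},
\]
where $L$ runs through the lines in $\OO_S^n$.

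(b) By \eqref{plus}, this condition says that $F$ is contained in
$W=L\oplus\OO_S^n$. By \eqref{form}, $W^\perp$ is the kernel of the surjection
\[
\rho\colon W\longrightarrow L\oplus L^\vee,\qquad
(a,b)\longmapsto\bigl(a,\ (b\cdot{-})|_L\bigr),
\]
and it has rank $n-1$. A Lagrangian contained in $W$ contains $W^\perp$, so it
equals $\rho^{-1}(N)$ for a unique line $N$. Conversely, let $N$ be any line in
$L\oplus L^\vee$. Then $\rho^{-1}(N)$ is a subbundle of rank $n$ which is locally
generated by $W^\perp$ and one further section of $W$. It is a Lagrangian,
because the form is alternating. Hence the pairs $(F_0,F)$ satisfying (a) and (b)
correspond bijectively, and functorially in $S$, to the points $(L,N)$ of $P$.

(c) We have $F_0\subset W$, so this condition says that $N$ contains
\[
\rho(2\pi x,x)=(2\pi x,\,qx^*).
\]
As $N$ is generated by $(ux,vx^*)$ with $(u,v)$ unimodular, this holds exactly
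when the determinant $uq-2\pi v$ vanishes.

Finally, $0\oplus\OO_S^n=\rho^{-1}(0\oplus L^\vee)$, and $N=0\oplus L^\vee$ means
that $u=0$.
\end{proof}

Together with proposition \ref{iso} and the properness of $\tau$, the next result
gives the theorem of the introduction. Let $\Q\subset\PP^{n-1}_k$ be the quadric
$q=0$. It is smooth of dimension $n-2$, since the partial derivatives $2x_i$ of
$q$ have no common zero. It is geometrically irreducible: as $n\geq3$, two
components would meet, and they would do so in a singular point.

\begin{thm}
\label{main}
The scheme $\M$ is regular of dimension $n$ and flat over $R$, and
$\M_\eta\simeq\PP^{n-1}_K$. The special fiber is a reduced divisor with normal
crossings. Its irreducible components are $Z_1=\tau^{-1}(y)\simeq\PP^{n-1}_k$ and
a $\PP^1$-bundle $Z_2$ over $\Q$, and $Z_1\cap Z_2\simeq\Q$ as schemes.
\end{thm}

\begin{proof}
We identify $\M$ with the hypersurface \eqref{eq}.

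\begin{st}[The generic fiber]
Over $K$ the equation says that $[u:v]=[2\pi:q]$. So $\M_\eta$ is a section of
$P_\eta\to\PP^{n-1}_K$.
\end{st}

\begin{st}[The special fiber]
Over $k$ the equation is $uq=0$. Thus $\M_s$ is the sum of the two divisors
\[
Z_1=\{u=0\},\qquad Z_2=\{q=0\}
\]
in the smooth $n$-dimensional variety $P_s$. The first is a section of
$P_s\to\PP^{n-1}_k$, and it is the scheme-theoretic fiber $\tau^{-1}(y)$ by the
last assertion of proposition \ref{equation}. The second is the restriction of
the $\PP^1$-bundle $P_s$ to $\Q$. Their intersection is the restriction of the
section $Z_1$ to $\Q$. So $Z_1$, $Z_2$ and $Z_1\cap Z_2$ are smooth and
geometrically irreducible, of dimensions $n-1$, $n-1$ and $n-2$.
\end{st}

\begin{st}[The local rings]
We use the following fact \cite[Theorem 14.2]{Ma}. Elements $t_1,\dots,t_m$ of
the maximal ideal of a regular local ring $A$ belong to a regular system of
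parameters if and only if $A/(t_1,\dots,t_m)$ is regular of dimension $\dim A-m$.

Let $z\in\M_s$. The ring $A=\OO_{P,z}$ is regular, since $P$ is smooth over $R$.
We have $\OO_{\M,z}=A/(f)$ with $f=uq-2\pi v$.
\begin{itemize}
\item If $z$ lies on only one $Z_i$, then $A/(f,\pi)=\OO_{Z_i,z}$ is regular of
dimension $\dim A-2$. So $f,\pi$ belong to a regular system of parameters.
\item If $z\in Z_1\cap Z_2$, then $v$ is a unit in $A$. Therefore
$A/(f,u,q)=A/(\pi,u,q)=\OO_{Z_1\cap Z_2,z}$, which is regular of dimension
$\dim A-3$. So $f,u,q$ belong to a regular system of parameters, and
$\pi=(2v)^{-1}uq$ in $A/(f)$.
\end{itemize}
In both cases $\OO_{\M,z}$ is regular of dimension $\dim A-1$, and in this ring
$\pi$ is a unit times a product of one or two distinct members of a regular
system of parameters. Hence $\M_s$ is a reduced divisor with normal crossings.
Also $\pi$ is a nonzero element of the domain $\OO_{\M,z}$, so this ring is flat
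over $R$. Its dimension is at most $n$, with equality when $z$ is closed. By
Step 1, the local rings at points of $\M_\eta$ are regular, flat over $R$ and of
dimension at most $n-1$. So $\M$ is regular of dimension $n$ and flat over $R$.
\qedhere
\end{st}
\end{proof}

\begin{rem}
On the open subset $x_i=v=1$, equation \eqref{eq} reads $u\sum_jx_j^2=2\pi$. This
is the chart around $\tau^{-1}(y)$ found in \cite{Kr}. The rest of $\M$, for
which \cite{Kr} appeals to \cite{Pa}, is covered by the subsets $x_i=u=1$. As for
proposition \ref{iso}, we claim no novelty: the corresponding statement is
described as straightforward in the introduction of \cite{HLS}.
\end{rem}

\section{The resolution as a blow-up of projective space}
\label{consequences}

We end with two consequences, which play no role in the proof above. We have not
found the first one in the literature. The second is part of
\cite[Theorem 4.5]{Pa}.

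\begin{cor}
The morphism $\M\to\PP^{n-1}_R$, $(L,N)\mapsto L$, is the blow-up of the quadric
$\Q$ in the special fiber. Its exceptional divisor is $Z_2$.
\end{cor}

\begin{proof}
If $g,h$ is a regular sequence in a noetherian ring $B$, then the blow-up of
$\Spec B$ along $(g,h)$ is the subscheme $uh=vg$ of $\PP^1_B$
\cite[Proposition IV-25]{EH}. On each standard chart $x_i=1$ of $\PP^{n-1}_R$,
the ideal of $\Q$ is generated by the regular sequence $2\pi,q$, and we obtain
\eqref{eq}. These local identifications glue, because a blow-up has no nontrivial
automorphism over its base. The preimage of $\Q$ is $\{\pi=q=0\}=Z_2$.
\end{proof}

\begin{cor}[Pappas]
The scheme $\Ml\setminus\{y\}$ is smooth over $R$.
\end{cor}

\begin{proof}
By proposition \ref{iso} it is isomorphic to $\M\setminus Z_1$. By theorem
\ref{main} this scheme is flat over $R$, and its fibers $\PP^{n-1}_K$ and
$Z_2\setminus Z_1$ are smooth.
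\end{proof}

\end{document}
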